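# A short proof of the Avilés–Plebanek–Rodríguez theorem on Kunen cardinals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avilés, Plebanek and Rodríguez proved that the pointwise Baire σ-algebra and the norm Borel σ-algebra of $C(2^\kappa)$ coincide if and only if $\kappa$ is a Kunen cardinal. We give a short elementary proof of the full theorem. It rests on one observation: the coordinates whose influence on a continuous function exceeds a given positive threshold form a finite set, and this set depends measurably on the function.

## 1. The theorem and its background

Let $\Gamma$ be an infinite set, let $K=2^\Gamma$, and let $X=C(K)$ with the supremum norm. We regard points of $K$ as subsets of $\Gamma$. Write $\mathrm{Bo}(X)$ for the norm Borel σ-algebra, and $\Sigma$ for the σ-algebra on $X$ generated by the evaluations $f\mapsto f(x)$, $x\in K$. Clearly $\Sigma\subset\mathrm{Bo}(X)$.

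The Baire σ-algebra of the weak topology of a locally convex space is generated by the continuous linear functionals [3, Theorem 2.3]. Thus, as in [1], we identify $\Sigma$ with the Baire σ-algebra $\mathrm{Ba}(C_p(K))$ of the pointwise topology.

Let $\mathcal R_n$ be the σ-algebra on $\Gamma^n$ generated by the rectangles $A_1\times\dots\times A_n$, where the $A_i\subset\Gamma$ are arbitrary. The cardinal $|\Gamma|$ is a *Kunen cardinal* if $\mathcal R_2=\mathcal P(\Gamma^2)$.

**Theorem** (Avilés, Plebanek and Rodríguez [1, Theorem 2.8]). *The following are equivalent.*

1. *$|\Gamma|$ is a Kunen cardinal.*
2. *$\mathrm{Ba}(C_p(2^\Gamma))=\mathrm{Bo}(C(2^\Gamma))$.*
3. *The trace of $\mathrm{Ba}(C_p(2^\Gamma))$ on the set $C(2^\Gamma,2)$ of continuous $\{0,1\}$-valued functions is $\mathcal P(C(2^\Gamma,2))$.*
4. *The σ-algebra on $\mathrm{Clop}(2^\Gamma)$ generated by all ultrafilters is $\mathcal P(\mathrm{Clop}(2^\Gamma))$.*

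For finite $\Gamma$ all four statements are trivially true.

### Previous work

Kunen [6] studied these cardinals. The cardinal $\omega_1$ is one of them, and so is $\mathfrak c$ under Martin's axiom. Fremlin [4] proved that the weak Baire and norm Borel σ-algebras of $\ell^1(\kappa)$ coincide exactly when $\kappa$ is a Kunen cardinal.

The substantial implication of the theorem is (1)⇒(2). Its proof in [1] rests on a separation lemma for multifunctions on $\Gamma^n$ [1, Lemma 2.7]. That lemma takes six auxiliary lemmas and an induction over sets of "proximality relations", with a monotone class argument at each stage.

Fremlin's note [5] works through results of [1], and it too begins with a key lemma and separated sets. It is the only other treatment I know of. I have seen only its opening part, so the detailed comparison here is with [1].

A shorter argument in [1, §3] covers $\omega_1$, and more generally the Parovichenko cardinals. It needs a pointwise Kadec renorming and continuous images of $\beta\mathbb N\setminus\mathbb N$, and [1] leaves open whether it applies to all Kunen cardinals.

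### What is new

The new contribution is the proof of (1)⇒(2). A function $f$ can be approximated using many different tuples of coordinates, and the separation machinery of [1] controls how these tuples overlap. We instead take the coordinates from canonical finite sets $S_k(f)$. The identity $(\ast)$ below shows that these sets depend measurably on $f$, and quantifying over such a finite set preserves measurability.

No separation lemma, proximality relation or renorming is needed. The tools are uniform continuity and one application of the monotone class theorem. No result of [1], [4] or [5] is used. The argument also gives a measurability criterion for all $|\Gamma|\le\mathfrak c$, Kunen or not (§4).

Several ingredients are familiar:

- Lemma 1 is well known, and Lemma 3 is a routine monotone class argument.
- Our quantity $v_\gamma$ is a supremum-norm version of the influence of a variable on a Boolean function.
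- The finite partitions in Lemma 2 come from the classical proof that $2^{\mathfrak c}$ is separable. They are also used in [1, Lemma 2.4] and [2, §3].
- Our rational patterns play the role of the "types" of [1].
- The easy implications follow [1], with a small change in (3)⇒(1) that removes a case distinction.

## 2. Three lemmas

**Lemma 1.** *If $|\Gamma|$ is a Kunen cardinal, then $|\Gamma|\le\mathfrak c$ and $\mathcal R_n=\mathcal P(\Gamma^n)$ for all $n$.*

*Proof.* The diagonal of $\Gamma^2$ lies in the σ-algebra generated by countably many rectangles $A_j\times B_j$. If $\alpha$ and $\beta$ belong to the same sets $A_j$, that σ-algebra does not distinguish $(\alpha,\alpha)$ from $(\beta,\alpha)$, so $\alpha=\beta$. Hence $|\Gamma|\le\mathfrak c$.

For $n\ge1$ we have $|\Gamma^n|=|\Gamma|$. So the sets $A\times B$ with $A\subset\Gamma^n$ and $B\subset\Gamma$ generate $\mathcal P(\Gamma^{n+1})$. The second assertion follows by induction. ∎

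For $f\in X$, $B\subset\Gamma$, $\gamma\in\Gamma$ and an integer $k\ge1$, put
$$
v_B(f)=\sup_{x\in K}|f(x)-f(x\setminus B)|,\qquad v_\gamma=v_{\{\gamma\}},\qquad
S_k(f)=\{\gamma\in\Gamma: v_\gamma(f)>1/k\}.
$$
Each $v_B$ is $2$-Lipschitz on $X$. For finite $F\subset\Gamma$, let $f_F(x)=f(x\cap F)$. By uniform continuity, $F$ can be chosen to make $\|f-f_F\|$ arbitrarily small. Note that $v_B(f_F)=v_{B\cap F}(f_F)$.

An *$n$-pattern* is a function $\varphi:\{0,1\}^n\to\mathbb Q$. There are countably many patterns. For $t\in\Gamma^n$, define $\varphi_t\in X$ by
$$
\varphi_t(x)=\varphi\bigl(1_x(t_1),\dots,1_x(t_n)\bigr).
$$
We allow $n=0$. The zeroth power of any set consists of the empty tuple, and $\varphi_t$ is then constant.

**Lemma 2.** *Suppose that $|\Gamma|\le\mathfrak c$.*

(a) *Every $S_k(f)$ is finite.*

(b) *For $f\in X$ and $\varepsilon>0$ there are $k$, $n$, an $n$-pattern $\varphi$ and $t\in S_k(f)^n$ such that $\|f-\varphi_t\|<\varepsilon$.*

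(c) *For every $A\subset\Gamma$ and every $k$, the set $\{f:S_k(f)\cap A\ne\emptyset\}$ belongs to $\Sigma$.*

*Proof.* (a) Choose a finite $F$ with $\|f-f_F\|<1/(2k)$. For $\gamma\notin F$ we have $v_\gamma(f_F)=0$, so $v_\gamma(f)<1/k$. Thus $S_k(f)\subset F$.

(b) Choose a finite $F$ with $\|f-f_F\|<\varepsilon$. Let $t_1,\dots,t_n$ list the elements $\gamma\in F$ with $v_\gamma(f)>0$. They all lie in $S_k(f)$ for large $k$. Deleting any other element of $F$ from an argument of $f$ leaves the value unchanged, so $f_F=f_{\{t_1,\dots,t_n\}}$. Approximating the finitely many values of this function by rationals gives $\varphi$.

(c) Regard $\Gamma$ as a subset of $\{0,1\}^{\mathbb N}$, and let $\mathcal C_m$ be its finite partition according to the first $m$ digits. The points of any finite set lie in distinct cells of $\mathcal C_m$ for all large $m$. Therefore
$$
D=\{x\subset\Gamma:\ x\text{ is a union of cells of }\mathcal C_m\text{ for some }m\}
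$$
is a countable dense subset of $K$. The map $x\mapsto x\setminus B$ is continuous, so the supremum defining $v_B$ may be taken over $D$. Hence every $v_B$ is $\Sigma$-measurable.

We claim that, with the convention $\sup\emptyset=0$,
$$
\sup_{\gamma\in A}v_\gamma(f)=\lim_{m\to\infty}\ \max_{C\in\mathcal C_m}v_{A\cap C}(f).\tag{$*$}
$$
Write $M(f)$ for the left side and $M_m(f)$ for the maximum on the right. Let $F$ be finite. For large $m$, each set $A\cap C\cap F$ with $C\in\mathcal C_m$ has at most one point, and so
$$
M_m(f_F)=\sup_{\gamma\in A\cap F}v_\gamma(f_F)=M(f_F).
$$
Since $M$ and all $M_m$ are $2$-Lipschitz, $\limsup_m|M_m(f)-M(f)|\le4\|f-f_F\|$. This bound can be made arbitrarily small, which proves $(\ast)$.

Thus $M$ is $\Sigma$-measurable. Finally, $S_k(f)$ meets $A$ exactly when $M(f)>1/k$. ∎

**Lemma 3.** *Suppose that $|\Gamma|\le\mathfrak c$. For every $W\in\Sigma\otimes\mathcal R_n$ and every $k$, the set*
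$$
\pi_k(W)=\{f\in X:\ (f,t)\in W\text{ for some }t\in S_k(f)^n\}
$$
*belongs to $\Sigma$.*

*Proof.* For a rectangle $W=E\times A_1\times\dots\times A_n$ with $E\in\Sigma$, Lemma 2(c) gives
$$
\pi_k(W)=E\cap\bigcap_{i=1}^n\{f:S_k(f)\cap A_i\ne\emptyset\}\in\Sigma.
$$
The operation $\pi_k$ commutes with unions. It also commutes with intersections of decreasing sequences $(W_j)$. Indeed, if $f\in\pi_k(W_j)$ for all $j$, then one tuple in the finite set $S_k(f)^n$ is a witness for infinitely many $j$, and hence for all $j$.

So the sets $W$ with $\pi_k(W)\in\Sigma$ form a monotone class containing the algebra of finite unions of rectangles. By the monotone class theorem, this class contains $\Sigma\otimes\mathcal R_n$. ∎

## 3. Proof of the theorem

**(1)⇒(2).** By Lemma 1, $|\Gamma|\le\mathfrak c$, so Lemmas 2 and 3 apply. Let $U\subsetneq X$ be norm open. For an $n$-pattern $\varphi$, put
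$$
W_\varphi=\{(f,t)\in X\times\Gamma^n:\ \|f-\varphi_t\|<\operatorname{dist}(\varphi_t,X\setminus U)\}.
$$
For fixed $x\in K$, the map $t\mapsto\varphi_t(x)$ is constant on each of the $2^n$ rectangles with sides $x$ or $\Gamma\setminus x$. Hence
$$
(f,t)\mapsto\|f-\varphi_t\|=\sup_{x\in D}|f(x)-\varphi_t(x)|\tag{$**$}
$$
is $\Sigma\otimes\mathcal R_n$-measurable, where $D$ is the countable dense set above. The distance $\operatorname{dist}(\varphi_t,X\setminus U)$ depends only on $t$, and by Lemma 1 every function on $\Gamma^n$ is $\mathcal R_n$-measurable. Therefore $W_\varphi\in\Sigma\otimes\mathcal R_n$.

We now check that
$$
U=\bigcup_{\varphi,\,k}\pi_k(W_\varphi).
$$
If $(f,t)\in W_\varphi$, then clearly $f\in U$. Conversely, let $f\in U$ and $r=\operatorname{dist}(f,X\setminus U)>0$. Lemma 2(b) gives $\varphi$, $k$ and $t\in S_k(f)^n$ with $\|f-\varphi_t\|<r/2$. Then $\operatorname{dist}(\varphi_t,X\setminus U)>r/2$, so $f\in\pi_k(W_\varphi)$.

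The union is countable, so $U\in\Sigma$ by Lemma 3. Thus $\Sigma=\mathrm{Bo}(X)$.

**(2)⇒(3).** Distinct elements of $C(K,2)$ are at distance $1$, so every subset of $C(K,2)$ is norm closed in $X$.

**(3)⇔(4).** By compactness, the ultrafilters of $\mathrm{Clop}(K)$ are exactly the families $\{V:x\in V\}$ with $x\in K$. The bijection $V\mapsto1_V$ carries them to the sets $\{f\in C(K,2):f(x)=1\}$, which generate the trace of $\Sigma$.

**(3)⇒(1).** Choose disjoint sets $\Gamma_0,\Gamma_1\subset\Gamma$, each of cardinality $|\Gamma|$. Define
$$
H:\Gamma_0\times\Gamma_1\to C(K,2),\qquad H(\alpha,\beta)(x)=1_x(\alpha)\,1_x(\beta).
$$
This map is injective, because $\{\alpha,\beta\}$ is the smallest set $x$ at which $H(\alpha,\beta)$ equals $1$. It is measurable from $\mathcal P(\Gamma_0)\otimes\mathcal P(\Gamma_1)$ to the trace of $\Sigma$, because
$$
\{(\alpha,\beta):H(\alpha,\beta)(x)=1\}=(x\cap\Gamma_0)\times(x\cap\Gamma_1).
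$$
By (3), every $T\subset\Gamma_0\times\Gamma_1$ satisfies $T=H^{-1}(H(T))\in\mathcal P(\Gamma_0)\otimes\mathcal P(\Gamma_1)$. So $|\Gamma|$ is a Kunen cardinal. ∎

## 4. A by-product without the Kunen hypothesis

Apart from giving $|\Gamma|\le\mathfrak c$, the Kunen hypothesis was used only to make a function of $t$ measurable. Without it, we obtain the following criterion.

**Proposition.** *Let $|\Gamma|\le\mathfrak c$. A norm continuous function $\Phi:C(2^\Gamma)\to\mathbb R$ is $\mathrm{Ba}(C_p(2^\Gamma))$-measurable if and only if $t\mapsto\Phi(\varphi_t)$ is $\mathcal R_n$-measurable for every $n$ and every $n$-pattern $\varphi$.*

*Proof.* Each map $t\mapsto\varphi_t(x)$ is $\mathcal R_n$-measurable, so $t\mapsto\varphi_t$ is measurable from $\mathcal R_n$ to $\Sigma$. This gives necessity.

For sufficiency, fix $a\in\mathbb R$. The measurability of $(\ast\ast)$ needs only $|\Gamma|\le\mathfrak c$. Hence, for $j\ge1$, the set
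$$
W_{\varphi,j}=\{(f,t):\ \|f-\varphi_t\|<1/j,\ \ \Phi(\varphi_t)>a-1/j\}
$$
belongs to $\Sigma\otimes\mathcal R_n$. Lemma 2(b) and the continuity of $\Phi$ give
$$
\{f:\Phi(f)\ge a\}=\bigcap_{j\ge1}\ \bigcup_{\varphi,\,k}\pi_k(W_{\varphi,j}),
$$
which belongs to $\Sigma$ by Lemma 3. ∎
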